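\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\pp}{\mathcal P}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\sqrt\mu}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\ls}{\lesssim}
\newcommand{\lw}{\lesssim_\vartheta}
\newcommand{\XX}{\mathsf X}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\step}[2]{\par\smallskip{\it\underline{Step #1}. #2.}}
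\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vlasov-Poisson-Landau with Specular Reflection]{A Short Proof of Global Stability for the Vlasov-Poisson-Landau System with Specular Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong, Guo and Ouyang on global well-posedness, decay and regularity for the Vlasov-Poisson-Landau system near a Maxwellian, in a smooth bounded domain with specularly reflecting boundary. The bootstrap involves only the supremum of the perturbation. The only hypoelliptic estimate we quote is the $L^p$ bound for Kolmogorov's operator with constant coefficients, and the linear and local existence theories are included. The time derivative is estimated last. The original assertion about it needs a correction, which we explain by an example.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
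\tableofcontents

\section{Introduction and Set-up}

\subsection{The Vlasov-Poisson-Landau System}
Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary and outward normal $n_x$. We study the density $F(t,x,v)\ge0$ of one species of charged particles in a fixed neutralizing background:
\begin{equation}\label{VPL}
\partial_tF+v\cdot\nabla_xF+\E\cdot\nabla_vF=\Q[F,F],\qquad \E=-\nabla_x\phi,\qquad-\Delta_x\phi=\int_{\R^3}F\,\dd v-\pi^{3/2}.
\end{equation}
The potential satisfies the homogeneous Dirichlet or Neumann condition, and we treat the two cases together. Put
\[
\Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad\sigma_G=\Phi*_vG,\qquad b_G=\dv_v\sigma_G=-\frac{2z}{|z|^3}*_vG .
\]
Since $\dv_vb_G=-8\pi G$, the Landau operator has the two forms
\begin{equation}\label{Q}
\Q[G,F]=\dv_v(\sigma_G\nabla_vF-b_GF)=\sigma_G:D_v^2F+8\pi GF .
\end{equation}
A function is \emph{specular} if, for $x\in\partial\Omega$, it is invariant under $v\mapsto\mathcal R_xv=v-2(n_x\cdot v)n_x$. The boundary condition is that $F(t)$ be specular.

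\subsection{Linearization and Reformulation}
Let $\mu=e^{-|v|^2}$, $\sigma=\sigma_\mu$ and $F=\mu+\sm f$. For any $g$ we write
\[
\rho_g=\int\sm g\,\dd v,\qquad\mathbf j_g=\int v\sm g\,\dd v,\qquad\E_g=-\nabla_x\phi_g,\qquad-\Delta_x\phi_g=\rho_g .
\]
In the Neumann case we subtract the mean of $\rho_g$ in the last equation, and require $\int_\Omega\phi_g=0$. With $Y=\partial_t+v\cdot\nabla_x$ and $\nabla^\pm=\nabla_v\pm v$, define
\begin{gather*}
\Gamma[g,u]=\mu^{-1/2}\Q[\sm g,\sm u],\qquad Au=\Gamma[\sm,u],\qquad Kg=\Gamma[g,\sm],\qquad L=-A-K,\\
B[g,u]=\Gamma[g,u]-\E_g\cdot\nabla^-u,\qquad A_gu=Au+B[g,u].
\end{gather*}
Then $B[g,\sm]=Kg+2\sm\,v\cdot\E_g$, and \eqref{VPL} becomes
\begin{equation}\label{NL}
Yf=A_ff+B[f,\sm],\qquad f(0)=f_0 .
\end{equation}
The only linear problem we shall have to solve is
\begin{equation}\label{Lin}
Yu=A_gu+S,\qquad u(0)=u_0 .
\end{equation}
The operator $A_g$ is local. Indeed, with $G=\mu+\sm g$,
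\begin{equation}\label{nondiv}
A_gu=\sigma_G:D_v^2u-(2\sigma_Gv+\E_g)\cdot\nabla_vu+(\sigma_Gv\cdot v-\operatorname{tr}\sigma_G+8\pi G+v\cdot\E_g)u .
\end{equation}

Let $\mathfrak R$ be the space of rigid fields $R(x)=\omega\times x+\omega'$ tangent to $\partial\Omega$. It is trivial unless $\Omega$ has an axis of symmetry. The density $F$ has the mass, energy and angular momentum of $\mu$ when
\begin{equation}\label{cons}
\iint\sm f=0,\qquad\iint|v|^2\sm f+\int_\Omega|\E_f|^2=0,\qquad\iint R\cdot v\,\sm f=0\quad(R\in\mathfrak R).
\end{equation}

\subsection{Definitions and Notation}
Constants in $\ls$, $\simeq$ and $O(\cdot)$ depend only on $\Omega$. Those in $\lw$ and $\simeq_\vt$ may also depend on the weight and decay exponents. A small number $\delta>0$, depending only on $\Omega$, is fixed throughout.

\subsubsection{Norms}
We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega\times\R^3)$ and $\jv=(1+|v|^2)^{1/2}$. We set
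\begin{gather*}
\|u\|_{q,\vt}=\|\jv^\vt u\|_{L^q(\Omega\times\R^3)},\qquad\|u\|_{\sigma,\vt}^2=\iint\jv^{2\vt}\big(\sigma\nabla_vu\cdot\nabla_vu+(\sigma v\cdot v)u^2\big),\qquad\|u\|_*=\|\mu^{1/8}u\|_2,\\
\mathcal E_\vt[u(t)]=\|u(t)\|_{2,\vt}^2+\|\E_u(t)\|_{L^2_x}^2+\int_0^t\big(\|u\|_{\sigma,\vt}^2+\|\E_u\|_{L^2_x}^2\big)\dd s,
\end{gather*}
and omit the index $\vt$ when it is zero. For a time interval $J$, let
\[
[u]_{\vt,J}=\sup_{t\in J}\Big(\|\jv^\vt u(t)\|_{C^{0,1/3}(\overline\Omega\times\R^3)}+\|\nabla_vu(t)\|_{\infty,\vt}\Big)+\|\jv^\vt D_v^2u\|_{L^{16}(J\times\Omega\times\R^3)} .
\]
H\"older norms are Euclidean, so they dominate the kinetic ones of the same exponent. For functions on $[0,T]$, with $J_t=(t-1,t]\cap[0,T]$, let
\[
\|u\|_{\XX(\vt,k)}=\sup_{0\le t\le T}(1+t)^k[u]_{\vt,J_t},\qquad\|S\|_{\ZZ(\vt,k)}=\sup_{0\le t\le T}(1+t)^k\|\jv^\vt S\|_{L^{16}(J_t\times\Omega\times\R^3)} .
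\]

\subsubsection{Solutions}
A \emph{test function} is a specular Lipschitz function on $[0,T]\times\overline\Omega\times\R^3$ that vanishes for large $|v|$. On this set the subscript ``loc'' refers to $v$ alone. Let $u_0,u,\nabla_vu,S_0,S_1\in L^1_{\rm loc}$. We say that $Yu=\dv_vS_1+S_0$ and $u(0)=u_0$, with specular reflection, if
\begin{equation}\label{weak}
\int_0^T\!\!\iint\big(uY\psi-S_1\cdot\nabla_v\psi+S_0\psi\big)+\iint u_0\psi(0)=0
\end{equation}
for all test functions vanishing near $t=T$. A \emph{solution} of \eqref{Lin} satisfies the equation in this sense and has $\sm u\in L^2$ and $\nabla_vu\in L^2_{\rm loc}$. Solutions of \eqref{NL} must also be bounded. A specular, locally Lipschitz function that satisfies the equation almost everywhere satisfies \eqref{weak}, because the boundary integrand $u\psi\,v\cdot n_x$ is odd under $\mathcal R_x$.

We call $g$ \emph{admissible} if $|g|\le\delta$ and $|\partial_t\phi_g|\le1$.

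\section{Main Results and Ideas}

\subsection{Background and Motivation}
Guo proved the stability of Maxwellians in a periodic box for the Landau equation \cite{Guo02} and for the Vlasov-Poisson-Landau system \cite{Guo12}. Those proofs use high Sobolev norms, which are not available near a curved wall. A framework of low regularity was built by Kim, Guo and Hwang \cite{KGH}, and was carried over to specular walls by Guo, Hwang, Jang and Ouyang \cite{GHJO} through a mirror extension.

The theorem below is due to Dong, Guo and Ouyang \cite{DGO}. Their proof bootstraps eight norms, four of $f$ and four of $\partial_tf$. It obtains coercivity by the compactness argument of \cite{GHJO2}. For regularity and local existence it relies on the $S^p$ theory with VMO coefficients \cite{DY} and on the linear theory of \cite{DGY}.

We know of no other proof for a general domain. Deng \cite{Deng} treats unions of cubes, and \cite{DGY2} treats the relativistic Vlasov-Maxwell-Landau system. For the Landau equation without a field, Carrapatoso and Mischler \cite{CM} prove existence and decay, but not uniqueness, under Maxwell reflection. Ouyang and Wu \cite{OW} prove well-posedness for that equation with in-flow or diffuse reflection.

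\subsection{Statement of the Main Theorem}
The value of $\partial_tf(0)$ dictated by \eqref{NL} is
\[
f_1:=-v\cdot\nabla_xf_0+A_{f_0}f_0+B[f_0,\sm].
\]

\begin{theorem}[Main Theorem]\label{main}
There is an absolute constant $\vt_*$ with the following property. Let $\vt_0\ge\vt_*$. Suppose that $f_0$ is specular and satisfies \eqref{cons}, that $\mu+\sm f_0\ge0$, and that
\begin{equation}\label{small}
\|f_0\|_{\infty,\vt_0}+\|\nabla_xf_0\|_{\infty,\vt_0}+\|\nabla_vf_0\|_{\infty,\vt_0}+\|D^2_vf_0\|_{\infty,\vt_0}\le\e_0,
\end{equation}
where $\e_0$ is small in terms of $\Omega$ and $\vt_0$. Then the following hold, with $\vt\in\R$ and $k\ge0$.
\begin{itemize}
\item{\rm(Existence \& uniqueness).} Problem \eqref{NL} has exactly one global solution with $|f|\le\delta$. It satisfies \eqref{cons} at all times. The function $F=\mu+\sm f$ is nonnegative and specular, and solves \eqref{VPL} almost everywhere.
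\item{\rm(Energy estimates \& $L^2$ decay).} If $\vt+k<\vt_0-\frac32$, then
\begin{equation}\label{T1}
\sup_{t\ge0}\mathcal E_\vt[f(t)]\lw\mathcal E_\vt[f(0)]\lw\e_0^2,\qquad\|f(t)\|_{2,\vt}+\|\E_f(t)\|_{H^1_x}\lw\e_0(1+t)^{-k}.
\end{equation}
\item{\rm(Pointwise decay).} If $\vt+k\le\vt_0-\vt_*$, then
\begin{equation}\label{T2}
\|f(t)\|_{\infty,\vt}+\|\E_f(t)\|_\infty\lw\e_0(1+t)^{-k}.
\end{equation}
\item{\rm(Regularity).} For all $t\ge0$,
\begin{equation}\label{T3}
\|f(t)\|_{C^{0,1/3}(\overline\Omega\times\R^3)}+\|\E_f(t)\|_{C^{1,1/3}(\overline\Omega)}+\|\nabla_vf(t)\|_\infty\lw\e_0 .
\end{equation}
\item{\rm(Time derivative).} The pair $(\partial_tf,\partial_t\E_f)$ satisfies \eqref{T1} and \eqref{T2} if $\vt+k\le\vt_0-\vt_*$. It satisfies \eqref{T3} with right side $\e_0(1+t^{-\vt_*})$. The term $t^{-\vt_*}$ can be dropped if $f_1$ is specular and satisfies \eqref{small} with weight $\vt_0-1$.
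\end{itemize}
\end{theorem}

\begin{remark}
The first four items are those of \cite[Theorem 2.1]{DGO}, with $\vt'(k)=k+\vt_*$ and $\alpha=\frac13$. The normalization \eqref{cons} is a standing assumption in \cite[Section 1.1]{DGO}. That $f_0$ is specular is not stated there, but it is forced by the conclusion: \eqref{T3} makes the specular functions $f(t)$ converge locally uniformly to $f_0$.
\end{remark}

\begin{remark}
The last item differs from that of \cite{DGO}, which asserts all the estimates for $\partial_tf$ without qualification. That assertion cannot hold literally. Take $f_0=\e\chi(x)\kappa(|v|)$, where $\chi\in C_c^\infty(\Omega)$ is nonnegative and nonzero. Choose $\kappa(|v|)\in C^{1,1}(\R^3)$ orthogonal to $\sm$ and $|v|^2\sm$, equal to $|v|^{-\vt_0}$ for large $|v|$, and smooth except for a jump of $\kappa''$ at $1$. All hypotheses hold for small $\e$. By \eqref{nondiv}, $f_1$ jumps across $|v|=1$, and $f_1=-\e\kappa\,v\cdot\nabla\chi$ up to a bounded multiple of $\jv^{-\vt_0}$. Thus $\|f_1\|_{2,\vt}=\infty$ for $\vt\ge\vt_0-\frac52$.

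Now $f_1$ is the weak limit of the averages of $\partial_tf$ over $(0,\tau)$; see Section \ref{sec:dt}. Hence $\partial_tf$ cannot satisfy \eqref{T3} uniformly near $t=0$, and it must lose some weight in \eqref{T1}. Our loss $\vt_*$ is fixed, and we have not optimized it. The argument in \cite[Section 4.2, Step 5]{DGO} gives $\partial_tf$ about half the weight of $f$.
\end{remark}

\subsection{Bootstrap Proposition}
Let $\ell$ be the absolute constant of Proposition \ref{Sp}. We take $\vt_*=2\ell+8$.

\begin{proposition}[Bootstrap Estimates]\label{boot}
Let $f_0$ be as in Theorem \ref{main}, and let $f$ solve \eqref{NL} on $[0,T]$ with
\begin{equation}\label{hyp}
\|f(t)\|_\infty\le\delta(1+t)^{-2}.
\end{equation}
Then \eqref{T1} holds on $[0,T]$, and
\begin{equation}\label{improved}
\|f\|_{\XX(\vt,k)}\lw\e_0\qquad\text{if }\ \vt+k\le\vt_0-\ell-2 .
\end{equation}
The constants do not depend on $T$.
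\end{proposition}

\subsection{Overview and Idea of the Proof}
The proof is shorter than that of \cite{DGO} for four reasons.
\begin{itemize}
\item\emph{The coefficients need no continuity in $x$.} Since $\Phi\ge0$, the bound $|g|\le\delta$ puts $\sigma_G$ between $(1\pm C\delta)\sigma$ for all $v$. The Hessian estimate for Kolmogorov's operator is invariant under linear changes of variables, so it tolerates a small \emph{relative} perturbation however degenerate $\sigma$ is. A Neumann series then replaces the VMO theory, and the H\"older and $S^p$ norms leave the bootstrap. Perturbation arguments of this type go back to Cordes \cite{Cordes}. Normalizing the Landau diffusion by a linear map is a device of \cite{CSS}, and the gain of integrability in steps is as in \cite{DGY}.
\item\emph{One energy inequality serves for all weights and for $\partial_tf$.} We estimate the difference of two solutions with a multiplier $e^\phi w$, where $w$ is comparable to $\jv^\vt$ and close to $1$ on a large ball. The factor $e^\phi$ is from \cite{Guo12}. As there and in \cite{CKL}, $\partial_t\phi$ is controlled by the current, so $\partial_tf$ leaves the bootstrap too. Decay follows by the interpolation of \cite{SG}.
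\item\emph{Coercivity is direct.} We use the test functions of \cite{EGKM}, in the form adapted to specular walls in \cite{BCMT}; see also \cite{CK,CM}. The field contributes a term of the good sign.
\item\emph{Existence is elementary.} We perform the mirror extension of \cite{GHJO} with one global map. It gives a chain rule for weak solutions without any trace theory; compare \cite{DGY,Sil,Zhu}. Lions' theorem, used as in \cite{Degond}, and a barrier, as in \cite{CSS,KGH}, then give the local theory.
\end{itemize}

\subsection{Organization of the Paper}
Section \ref{sec:pre} lists the results we quote. Section \ref{sec:lin} solves \eqref{Lin}. Sections \ref{sec:en} and \ref{sec:Sp} prove Proposition \ref{boot}, and Section \ref{sec:main} proves the theorem.

\section{Preliminaries: Classical Facts and Basic Estimates}\label{sec:pre}

Besides the standard $W^{1,q}$, $W^{2,q}$ and Schauder estimates for the Dirichlet and Neumann Laplacians, we use four known results.

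\smallskip
\textbf{(F1) The linearized collision operator} \cite{DL}, \cite[Section 2]{Guo02}. The matrix $\sigma(v)$ has an eigenvalue $\simeq\jv^{-3}$ along $v$ and a double eigenvalue $\simeq\jv^{-1}$ on $v^\perp$, and
\[
\|u\|_{2,\vt-1/2}+\|\nabla_vu\|_{2,\vt-3/2}\lw\|u\|_{\sigma,\vt}.
\]
The operator $L$ is symmetric, with kernel spanned by $\sm$, $v_i\sm$ and $|v|^2\sm$. If $\pp$ is the $L^2_v$ projection onto the kernel, then $(Lu,u)\gtrsim\|(I-\pp)u\|_\sigma^2$.

\smallskip
\textbf{(F2) Korn's inequality and the Lam\'e system} \cite[Section 2]{BCMT}. Let $\nabla^s$ be the symmetric gradient. Let $V$ be the space of $H^1$ vector fields on $\Omega$ that are tangent to $\partial\Omega$ and $L^2$-orthogonal to $\mathfrak R$. Then $\|\varphi\|_{H^1}\ls\|\nabla^s\varphi\|_{L^2}$ on $V$. If $\mathfrak b\in L^2$ is orthogonal to $\mathfrak R$, the solution $\varphi\in V$ of
\[
\int_\Omega\nabla^s\varphi:\nabla^s\chi=\int_\Omega\mathfrak b\cdot\chi\qquad(\chi\in V)
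\]
satisfies $\|\varphi\|_{H^2}\ls\|\mathfrak b\|_{L^2}$, $-\dv\nabla^s\varphi=\mathfrak b$ in $\Omega$, and $(\nabla^s\varphi)n_x\parallel n_x$ on $\partial\Omega$.

\smallskip
\textbf{(F3) Kolmogorov's operator} \cite{BCLP}; see also \cite{DY}. Let $\mathcal Gh$ be the solution of $(Y-\Delta_v)u=h$, $u(0)=0$, given on $(0,1)\times\R^6$ by the fundamental solution. Then $\|D_v^2\mathcal Gh\|_{L^q}\le C_q\|h\|_{L^q}$ for $1<q<\infty$.

\smallskip
\textbf{(F4) Lions' form of the Lax-Milgram lemma} \cite[Chapter III]{Lions}. Let $H_0$ be an inner product space continuously included in a Hilbert space $H$. Let $\mathsf a$ be bilinear on $H\times H_0$ and continuous in its first argument, with $\mathsf a(\psi,\psi)\ge c\|\psi\|_{H_0}^2$ for some $c>0$. Then every continuous linear form on $H_0$ equals $\mathsf a(U,\cdot)$ for some $U\in H$.

\smallskip
From \eqref{Q} we obtain three expressions for the collision term:
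\begin{align}
\Gamma[g,u]&=\sigma_{\sm g}:\nabla^-\nabla^-u+8\pi\sm\,gu,\label{G0}\\
(\Gamma[g,u],h)&=-\iint\big(\sigma_{\sm g}\nabla^-u-b_{\sm g}u\big)\cdot\nabla^+h,\label{G1}\\
(B[g,u],p\sm)&=\iint\sm\,u\,\big(\sigma_{\sm g}:D_v^2p+(2b_{\sm g}+\E_g)\cdot\nabla_vp\big).\label{G2}
\end{align}
Since $\Phi(z)z=0$, we have $b_\mu=-2\sigma v$ and $\dv(\sigma v)=4\pi\mu$. Therefore
\begin{equation}\label{Aform}
(Au,h)=-\iint\sigma\nabla^+u\cdot\nabla^+h,\qquad(Ah,h)=-\|h\|_\sigma^2+4\pi\|\sm h\|_2^2 .
\end{equation}

\begin{lemma}[Coefficient Bounds]\label{coef}
For bounded $g$, $\vt\in\R$ and $2\le q\le\infty$,
\begin{gather}
\pm\sigma_{\sm g}\ls\|g\|_\infty\,\sigma,\qquad|\nabla_v\sigma_{\sm g}|\ls\|g\|_\infty\jv^{-2},\qquad|\sigma^{-1/2}b_{\sm g}|\ls\|g\|_\infty\jv^{-1/2},\label{c1}\\
\|\phi_g\|_{W^{1,q}_x}+\|\mu^{-1/8}Kg\|_q+\|\mu^{-1/8}B[g,\sm]\|_q\ls\|\mu^{1/8}g\|_q,\label{c2}\\
|\Gamma[g,u]|+|B[g,u]|\ls\|g\|_\infty\jv\big(|u|+|\nabla_vu|+|D_v^2u|\big),\label{c3}\\
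\|\sigma_{\sm g}\|_{2,-2}+\|b_{\sm g}\|_{2,-2}+\|\E_g\|_{H^1_x}\ls\|g\|_*,\label{c4}\\
|(B[g,u],h)|\lw\big(\|u\|_{\infty,\vt+5}+\|\nabla_vu\|_{\infty,\vt+5}\big)\|g\|_*\|h\|_{\sigma,-\vt}.\label{c5}
\end{gather}
The first inequality is meant in the sense of quadratic forms.
\end{lemma}

\begin{proof}
As $\Phi\ge0$, we have $\pm\sigma_{\sm g}\le\|g\|_\infty\sigma_{\sm}$. By scaling, $\sigma_{\sm}(v)=2\sigma(v/\sqrt2)$, which is comparable to $\sigma(v)$ by (F1). The rest of \eqref{c1} follows from $|\nabla\Phi|\ls|z|^{-2}$ and $|\sigma^{-1/2}|\ls\jv^{3/2}$.

H\"older's inequality gives $|\rho_g|+|\sigma_{\sm g}|\ls\|\mu^{1/8}g\|_{L^q_v}$, and \eqref{G0} gives $Kg=\sm\,\sigma_{\sm g}:(4v\otimes v-2I)+8\pi\mu g$. With elliptic regularity this proves \eqref{c2} and the bound for $\E_g$ in \eqref{c4}. Then \eqref{c3} follows from \eqref{G0} and $|\sigma|\ls\jv^{-1}$.

The kernels $|z|^{-1}$ and $|z|^{-2}$ lie in $L^1+L^\infty$, and $\|\sm g\|_{L^1_v\cap L^2_v}\ls\|\mu^{1/8}g\|_{L^2_v}$. So $\sigma_{\sm g}$ and $b_{\sm g}$ are controlled in $L^2_v+L^\infty_v$, which completes \eqref{c4}. Finally, \eqref{c5} follows from \eqref{G1}, \eqref{c4} and $|\nabla^+h|\ls\jv^{3/2}|\sigma^{1/2}\nabla^+h|$ by the Cauchy-Schwarz inequality.
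\end{proof}

\section{Extension Across the Boundary and the Linear Problem}\label{sec:lin}

\subsection{Mirror Extension}
Let $d$ be the signed distance to $\partial\Omega$, negative in $\Omega$. On a thin collar $\{|d|<r_0\}$, the map $\iota(x)=x-2d(x)\nabla d(x)$ is a smooth involution that exchanges the two sides. So is its lift
\[
\Psi(x,v)=(\iota(x),D\iota(x)v),\qquad\text{whose Jacobian is }\ \mathcal J(x)=(\det D\iota(x))^2 .
\]
On $\partial\Omega$ we have $D\iota=\mathcal R_x$ and $\mathcal J=1$. Let $\Omega'=\{d<r_0\}$. We extend a function $u$ to $\Omega'\times\R^3$ by setting $\bar u=u$ in $\Omega$ and $\bar u=u\circ\Psi$ outside. Put $M=I$ and $\Xi=0$ in $\Omega$, and $M=D\iota$ and $\Xi=M^{-1}D^2\iota[v,v]$ outside.

\begin{lemma}[Reflection]\label{refl}
The identity \eqref{weak} holds for all test functions vanishing near $t=T$ if and only if
\begin{equation}\label{ext}
Y\bar u=\dv_v(M^{-1}\bar S_1)+\bar S_0+\Xi\cdot\nabla_v\bar u,\qquad\bar u(0)=\bar u_0,
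\end{equation}
holds in distributions on $[0,T)\times\Omega'\times\R^3$.
\end{lemma}

\begin{proof}
Only the collar matters. Let $\zeta$ be Lipschitz with compact support in $[0,T)\times\{|d|<r_0\}\times\R^3$, and put $\zeta'=(\zeta/\mathcal J)\circ\Psi$ in $\Omega$. Outside $\Omega$, the pull-back of $Y$ by $\Psi$ is $Y-\Xi\cdot\nabla_v$. This field preserves the measure $\mathcal J\,\dd t\,\dd x\,\dd v$, since $Y$ preserves Lebesgue measure. Hence, outside $\Omega$,
\[
\mathcal J\,(Y\zeta')\circ\Psi=Y\zeta-\dv_v(\Xi\zeta),\qquad\mathcal J\,(\nabla_v\zeta')\circ\Psi=M^{-T}\nabla_v\zeta .
\]
By a change of variables, \eqref{ext} tested with $\zeta$ is therefore exactly \eqref{weak} with $\psi=\zeta+\zeta'$. On $\partial\Omega$ we have $\psi(x,v)=\zeta(x,v)+\zeta(x,\mathcal R_xv)$, so $\psi$ is specular. Conversely, every test function $\psi$ supported in the collar arises in this way. Take $\zeta=\psi/2$ in $\Omega$ and $\zeta=\mathcal J(\psi\circ\Psi)/2$ outside; this is Lipschitz because $\psi$ is specular.
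\end{proof}

\begin{lemma}[Chain Rule]\label{chain}
Assume \eqref{weak} with $u_0,u,\nabla_vu,S_0,S_1\in L^2_{\rm loc}$. Then $u\in C([0,T];L^2_{\rm loc})$ and $u(0)=u_0$. Let $\beta(s)$ be $s$, $\frac12s^2$ or $\frac12\min(s,0)^2$. For every test function $\psi$, the function $\iint\beta(u)\psi$ is absolutely continuous in $t$, and
\[
\ddt\iint\beta(u)\psi=\iint\Big(\beta(u)Y\psi-S_1\cdot\nabla_v\big(\beta'(u)\psi\big)+S_0\beta'(u)\psi\Big).
\]
\end{lemma}

\begin{proof}
Convolve \eqref{ext} in $(x,v)$ with a standard mollifier $\varrho_\epsilon$, and put $u_\epsilon=\varrho_\epsilon*\bar u$. The commutator with $Y$ is $(v\cdot\nabla_x\varrho_\epsilon)*\bar u$. It tends to zero locally in $L^2$, because its kernel has mean zero, bounded $L^1$ norm and shrinking support. The function $u_\epsilon$ is absolutely continuous in $t$ and smooth in $(x,v)$, so the ordinary chain rule applies. Applied to $(u_\epsilon-u_{\epsilon'})^2$ with a cutoff, it shows that $u_\epsilon$ converges locally in $C_tL^2$. Applied to $\beta(u_\epsilon)$, it gives in the limit \eqref{ext} for $\beta(u)$, with $S_1$ replaced by $\beta'(u)S_1$ and $S_0$ by $\beta'(u)S_0-S_1\cdot\nabla_v\beta'(u)$. Now use Lemma \ref{refl} in the other direction.
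\end{proof}

\subsection{Solvability and the Maximum Principle}

\begin{proposition}\label{linear}
Let $g$ be admissible, and let $u_0$ and $S$ be bounded. Then \eqref{Lin} has a unique solution, which is nonnegative if $u_0$ and $S$ are. For each $\vt\ge0$ there is $\lambda=\lambda(\vt)$ such that, for $s\le t$,
\begin{equation}\label{max}
\|u(t)\|_{\infty,\vt}\le2e^{\lambda(t-s)}\Big(\|u(s)\|_{\infty,\vt}+(t-s)\sup_{[s,t]}\|S\|_{\infty,\vt}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The equation for $U=\sm u$ is $YU+\E_g\cdot\nabla_vU=\dv_v(\sigma_G\nabla_vU-b_GU)+\sm S$. By \eqref{c1},
\begin{equation}\label{ell}
\tfrac12\sigma\le\sigma_G\le2\sigma,\qquad|\sigma^{-1/2}b_G|\ls1 .
\end{equation}

\step{1}{Existence}
Let $H$ be the Hilbert space with norm $\|U\|_H^2=\int_0^T\!\iint(U^2+\sigma\nabla_vU\cdot\nabla_vU)$. Let $H_0$ consist of the test functions vanishing near $T$, with squared norm $\|\psi\|_H^2+\|\psi(0)\|_2^2$. Put
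\[
\mathsf a(U,\psi)=\int_0^T\!\!\iint\Big(U(\lambda-Y-\E_g\cdot\nabla_v)\psi+(\sigma_G\nabla_vU-b_GU)\cdot\nabla_v\psi\Big).
\]
Since $\psi$ is specular, the transport terms contribute $\frac12\|\psi(0)\|_2^2$ to $\mathsf a(\psi,\psi)$. By \eqref{ell}, $\mathsf a$ is coercive for large $\lambda$. Applying (F4) to $\psi\mapsto(\sm u_0,\psi(0))+\int_0^Te^{-\lambda t}(\sm S,\psi)\,\dd t$ produces $e^{-\lambda t}U$.

\step{2}{Positivity and uniqueness}
Suppose $u_0,S\ge0$. Let $U_-=\min(U,0)$, and let $\chi_R=\chi(|v|/R)$ be a standard cutoff with $R\ge1$. Lemma \ref{chain} with $\psi=\chi_R^2$, together with \eqref{ell} and Young's inequality, gives $\|\chi_RU_-(t)\|_2^2\ls\int_0^t\|U_-\|_2^2\,\dd s$. Letting $R\to\infty$ and using Gr\"onwall's lemma, we get $U_-=0$. Uniqueness follows.

\step{3}{Barrier}
Let $W=e^{\lambda(t-s)-\phi_g}\jv^{-\vt}$, which is specular and locally Lipschitz. Then $YW=(\lambda-\partial_t\phi_g+v\cdot\E_g)W$. The term $v\cdot\E_g$ cancels the same term in \eqref{nondiv}, and all other coefficients there are bounded, by \eqref{ell} and (F1). So $(Y-A_g)W\ge0$ if $\lambda$ is large in terms of $\vt$. We may assume that $e^{|\phi_g|}\le\sqrt2$. Then Step 2, applied to
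\[
\sqrt2\,\Big(\|u(s)\|_{\infty,\vt}+(t-s)\sup\|S\|_{\infty,\vt}\Big)W\pm u,
\]
gives \eqref{max}.
\end{proof}

\subsection{Conservation Laws}
For bounded solutions we may use $\psi=p\sm$ as a test function whenever $p$ is specular and polynomial in $v$ with smooth coefficients. To see this, insert $\chi_R$ and pass to the limit in \eqref{G2}.

\begin{lemma}\label{moments}
Let $u$ be a bounded solution of $Yu=A_gu+B[g',u']$, where $g,g',u'$ are bounded. Then
\begin{equation}\label{phit}
\|\partial_t\phi_u(t)\|_\infty\ls\|u(t)\|_\infty,\qquad\ddt\|\E_u\|_{L^2_x}^2=-2(\sm\,v\cdot\E_u,u).
\end{equation}
In particular, a solution of \eqref{NL} with $|f|\le\delta$ is admissible. If it satisfies \eqref{cons} initially, it does so at all times.
\end{lemma}

\begin{proof}
The choice $p=\chi(x)$ gives $\ddt\int\rho_u\chi=\int\mathbf j_u\cdot\nabla\chi$. So mass is conserved, and
\[
\int_\Omega\nabla\partial_t\phi_u\cdot\nabla\chi=\int_\Omega\mathbf j_u\cdot\nabla\chi
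\]
for $\chi\in H_0^1$ in the Dirichlet case and $\chi\in H^1$ in the Neumann case. Hence $\|\partial_t\phi_u\|_\infty\ls\|\partial_t\phi_u\|_{W^{1,4}}\ls\|\mathbf j_u\|_{L^4}$. Taking $\chi=\phi_u$ completes \eqref{phit}.

For a solution of \eqref{NL}, take $p=|v|^2$ and $p=R\cdot v$ with $R\in\mathfrak R$. Both are specular collision invariants with $Yp=0$. The first, with \eqref{phit}, gives conservation of energy. The second gives
\[
\ddt\iint R\cdot v\,\sm f=\int_\Omega(\Delta\phi_f-\pi^{3/2})R\cdot\nabla\phi_f=\int_{\partial\Omega}\partial_n\phi_f\,R\cdot\nabla\phi_f-\int_\Omega R\cdot\nabla\big(\tfrac12|\nabla\phi_f|^2+\pi^{3/2}\phi_f\big),
\]
because $\nabla R$ is antisymmetric. As $R$ is tangent and divergence free, both integrals vanish under either boundary condition.
\end{proof}

\section{Energy Estimates: Weighted \texorpdfstring{$L^2$}{L2} Decay}\label{sec:en}

We estimate the difference of two solutions. The result will be applied to the pairs $(f,0)$ and $(f(\cdot+\tau),f)$.

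\begin{theorem}[Energy Estimate and Decay]\label{decay}
Let $f,\tilde f$ solve the equation in \eqref{NL} on $[0,T]$ and satisfy \eqref{cons}. Put $u=f-\tilde f$, and let $\vt\in\R$ and $k\ge0$. Assume that $f$ satisfies \eqref{hyp}, that $|\tilde f|\le\delta$ and $\|\tilde f\|_{\XX(\vt+k+5,1)}\lw1$, and that $\sup_t\|u(t)\|_{2,\vt+k}<\infty$. Then, uniformly in $T$,
\[
\|u(t)\|_{2,\vt}^2+\int_t^T\|u\|_{\sigma,\vt}^2\,\dd s\lw(1+t)^{-2k}\|u(0)\|_{2,\vt+k}^2 .
\]
\end{theorem}

The equation for this difference is
\begin{equation}\label{diff}
Yu=A_fu+B[u,\sm+\tilde f]=-Lu+2\sm\,v\cdot\E_u+B[f,u]+B[u,\tilde f].
\end{equation}

\subsection{A Slowly Varying Weight}
Given $\vt\in\R$, let
\[
w=(1+\eta|v|^2)^{\vt/2},\qquad z=\frac{\nabla_vw}w=\frac{\vt\eta\,v}{1+\eta|v|^2}.
\]
Choose $\eta=\eta(\vt)\in(0,1]$ so small that $|\vt|\sqrt\eta\le\delta$ and $|w^{\pm1}-1|\le\delta\mu^{-1/16}$. Then $|z|\le\delta$ and $|\sigma^{1/2}z|\le\delta|\sigma^{1/2}v|$. For admissible $g$, put
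\[
m=e^{\phi_g}w,\qquad h=mu .
\]
We have $\|h\|_2\simeq_\vt\|u\|_{2,\vt}$ and $\|h\|_\sigma\simeq_\vt\|u\|_{\sigma,\vt}\simeq_\vt\|mh\|_{\sigma,-\vt}$. Moreover $|m^{\pm1}-1|\ls\delta\mu^{-1/16}$, so with constants independent of $\vt$,
\begin{equation}\label{close}
\|u-h\|_*+\|mh-h\|_*\ls\delta\|h\|_\sigma,\qquad\|u\|_*\ls\min(\|h\|_2,\|h\|_\sigma).
\end{equation}

\begin{lemma}\label{energy}
Let $g$ be admissible, and let $u$ solve \eqref{Lin} with $\jv^\vt u\in L^\infty_tL^2$ and $\jv^\vt S\in L^2$. Then $\int_0^T\|h\|_\sigma^2\,\dd t<\infty$, and
\begin{equation}\label{id}
\frac12\ddt\|h\|_2^2=(Ah,h)+(S,mh)+O(\delta)\|h\|_\sigma^2+O\big(\|\partial_t\phi_g\|_\infty+\|g\|_\infty\big)\|h\|_2^2 .
\end{equation}
In particular,
\begin{equation}\label{crude}
\ddt\|h\|_2^2+\|h\|_\sigma^2\le C\|h\|_2^2+2(S,mh).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{chain} with $\beta=s^2/2$ and $\psi=m^2$, ignoring for a moment that $\psi$ does not vanish for large $|v|$. Since $Ym=(\partial_t\phi_g-v\cdot\E_g)m$, the transport and field terms give
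\[
\iint u^2m\,Ym-(\E_g\cdot\nabla^-u,m^2u)=\iint(\partial_t\phi_g+\E_g\cdot z)h^2 .
\]
Next, $m\nabla^\pm u=\nabla^\pm h-zh$ and $\nabla^+(mh)=m(\nabla^+h+zh)$. By \eqref{Aform} and \eqref{G1},
\begin{align*}
(Au,mh)&=(Ah,h)+\iint(\sigma z\cdot z)h^2,\\
(\Gamma[g,u],mh)&=-\iint\big(\sigma_{\sm g}(\nabla^-h-zh)-b_{\sm g}h\big)\cdot(\nabla^+h+zh).
\end{align*}
The last two integrals are $O(\delta)\|h\|_\sigma^2$ by \eqref{c1}. This gives \eqref{id}, and \eqref{crude} follows from \eqref{Aform}.

To justify the computation, use $\psi=\chi_R^2m^2$. We get the same relations for $\chi_Rh$, with an additional error $O(R^{-1})\|h\|_2(\|\chi_Rh\|_\sigma+\|h\|_2)$. Then \eqref{crude} bounds $\int_0^T\|\chi_Rh\|_\sigma^2\,\dd t$ uniformly in $R$, and we may let $R\to\infty$.
\end{proof}

\subsection{The Macroscopic Part}

\begin{lemma}\label{macro}
In the setting of Theorem \ref{decay}, there is a Lipschitz function $\mathcal H(t)$ such that
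\[
|\mathcal H|\ls\|u\|_*^2,\qquad\mathcal H'+\|u\|_*^2\ls\|(I-\pp)u\|_*^2 .
\]
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(\Omega)$. Write
\[
\pp u=\big(\mathfrak a+\mathfrak b\cdot v+\mathfrak c(|v|^2-\tfrac32)\big)\sm,\qquad r=\|(I-\pp)u\|_*+\delta\|u\|_*,
\]
so that $\|u\|_*\simeq\|\mathfrak a\|+\|\mathfrak b\|+\|\mathfrak c\|+r$. By \eqref{cons}, $\mathfrak a$ has mean zero and $\mathfrak b\perp\mathfrak R$. The mean $\bar{\mathfrak c}$ of $\mathfrak c$ is a fixed multiple of $\|\E_f\|^2-\|\E_{\tilde f}\|^2$, so $|\bar{\mathfrak c}|\ls\delta\|\E_u\|\ls r$.

Let $\psi=p\sm$ be specular, where $p$ has degree at most three in $v$ and coefficients $Z(x)\in H^1(\Omega)$. Then \eqref{diff} gives
\begin{equation}\label{mom}
\ddt(u,\psi)=(\pp u,v\cdot\nabla_x\psi)+2(\sm\,v\cdot\E_u,\psi)+O(r\|Z\|_{H^1}).
\end{equation}
Here we used $(u,L\psi)=((I-\pp)u,L\psi)$, and \eqref{G2}, \eqref{c1}, \eqref{c4} for the quadratic terms. Coefficients in $H^1$ are allowed by density, since being specular is a smooth pointwise linear constraint on the trace of $Z$.

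\step{1}{Test functions}
Let $\varphi_{\mathfrak a}$ and $\varphi_{\mathfrak c}$ be the mean-zero solutions of the Neumann problems $-\Delta\varphi_{\mathfrak a}=\mathfrak a$ and $-\Delta\varphi_{\mathfrak c}=\mathfrak c-\bar{\mathfrak c}$. Let $\varphi_{\mathfrak b}$ be given by (F2). Use \eqref{mom} with $p=\chi$, with $p=(|v|^2-\frac32)\chi$, and with $p=v\cdot\chi$ for $\chi\in V$. This bounds $\partial_t\mathfrak a,\partial_t\mathfrak c$ in $(H^1)'$ and $\partial_t\mathfrak b$ in $V'$ by $C\|u\|_*$. Thus each of the three potentials satisfies
\[
\|\varphi\|_{H^2}+\|\partial_t\varphi\|_{H^1}\ls\|u\|_* .
\]
Their boundary conditions make the following functions specular:
\[
\psi_{\mathfrak a}=v\cdot\nabla\varphi_{\mathfrak a}\,\sm,\qquad\psi_{\mathfrak b}=(v\otimes v-\tfrac12I):\nabla^s\varphi_{\mathfrak b}\,\sm,\qquad\psi_{\mathfrak c}=(|v|^2-\tfrac52)\,v\cdot\nabla\varphi_{\mathfrak c}\,\sm .
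\]
Their coefficients are continuous in $t$ with values in $H^1$, and Lipschitz with values in $L^2$. Difference quotients show that \eqref{mom} holds for them, with the additional term $(u,\partial_t\psi)$.

\step{2}{Gaussian moments}
Integration in $v$ gives
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\psi&\pi^{-3/2}(\pp u,v\cdot\nabla_x\psi)&2(\sm\,v\cdot\E_u,\psi)&(u,\partial_t\psi)\\\hline
\psi_{\mathfrak c}&-\frac54\|\mathfrak c-\bar{\mathfrak c}\|^2&0&O(r)\|u\|_*\\
\psi_{\mathfrak b}&-\frac12\|\mathfrak b\|^2&0&O(\|\mathfrak c\|+r)\|u\|_*\\
\psi_{\mathfrak a}&-\frac12\int_\Omega(\mathfrak a+\mathfrak c)\mathfrak a&-\|\E_u\|^2&O(\|\mathfrak b\|)\|u\|_*
\end{array}
\]
We used that $(|v|^2-\frac52)v\sm$ is orthogonal to $\ker L$, and that $(v\otimes v-\frac12I)\sm$ is orthogonal to $\sm$ and $v\sm$. In the last row, $\pi^{3/2}\int\E_u\cdot\nabla\varphi_{\mathfrak a}=-\int\phi_u\rho_u=-\|\E_u\|^2$ under either boundary condition for $\phi_u$.

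\step{3}{Summation}
Let $\mathcal H_0=(u,\psi_{\mathfrak c}+\kappa^2\psi_{\mathfrak b}+\kappa^3\psi_{\mathfrak a})$ with $0<\kappa<1$. By the table and Young's inequality,
\begin{align*}
\mathcal H_0'+2\big(\|\mathfrak c\|^2+\kappa^2\|\mathfrak b\|^2+\kappa^3\|\mathfrak a\|^2\big)&\le C\big(r+\kappa^2\|\mathfrak c\|+\kappa^3\|\mathfrak b\|\big)\|u\|_*\\
&\le\|\mathfrak c\|^2+\kappa^2\|\mathfrak b\|^2+C\kappa^4\|u\|_*^2+C\kappa^{-4}r^2 .
\end{align*}
Fixing $\kappa$ small gives $\mathcal H_0'+c\|u\|_*^2\ls r^2$. The part $\delta\|u\|_*$ of $r$ is absorbed on the left, and a multiple of $\mathcal H_0$ has the required properties.
\end{proof}

\subsection{Weighted Bound and Decay}

\begin{proof}[Proof of Theorem \ref{decay}]
Apply Lemma \ref{energy} to \eqref{diff} with $g=f$. The source has the required integrability by \eqref{c2} and \eqref{c3}. By \eqref{c2}, \eqref{close} and \eqref{phit},
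\[
(B[u,\sm],mh)=(Kh,h)-\ddt\|\E_u\|_{L^2_x}^2+O(\delta)\|h\|_\sigma^2 .
\]
By \eqref{c5} and Young's inequality, $|(B[u,\tilde f],mh)|\le\delta\|h\|_\sigma^2+C_\vt(1+t)^{-2}\|h\|_2^2$. By \eqref{phit} and \eqref{hyp}, $\|\partial_t\phi_f\|_\infty+\|f\|_\infty\ls(1+t)^{-2}$. So \eqref{id} and (F1) give
\[
\ddt\Big(\frac12\|h\|_2^2+\|\E_u\|_{L^2_x}^2\Big)+c\|(I-\pp)h\|_\sigma^2\le C\delta\|h\|_\sigma^2+C_\vt(1+t)^{-2}\|h\|_2^2 .
\]
Since $\|\pp h\|_\sigma\ls\|h\|_*$, Lemma \ref{macro} and \eqref{close} give
\[
\mathcal H'+c\|h\|_\sigma^2\le C\|(I-\pp)h\|_\sigma^2 .
\]
Here $c$ and $C$ depend only on $\Omega$. Choose first $\kappa'>0$ and then $\delta$ small in terms of $\Omega$, and choose $C_\vt'$ large. Then
\[
\mathcal W=\exp\Big(\frac{C_\vt'}{1+t}\Big)\Big(\frac12\|h\|_2^2+\|\E_u\|^2_{L^2_x}+\kappa'\mathcal H\Big)
\]
satisfies
\begin{equation}\label{Lyap}
\mathcal W\simeq_\vt\|u\|_{2,\vt}^2,\qquad\mathcal W'+c_\vt\|u\|_{\sigma,\vt}^2\le0 .
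\end{equation}
This proves the case $k=0$.

For $k>0$, that case gives $\|u(t)\|_{2,\vt+k}\lw N:=\|u(0)\|_{2,\vt+k}$. By H\"older's inequality and (F1),
\[
\|u\|_{2,\vt}^{2k+1}\le\|u\|_{2,\vt-1/2}^{2k}\|u\|_{2,\vt+k}\lw N\|u\|_{\sigma,\vt}^{2k}.
\]
Hence $\mathcal W'+c_\vt N^{-1/k}\mathcal W^{1+1/(2k)}\le0$, and so $\mathcal W\lw N^2(1+t)^{-2k}$. Integrating \eqref{Lyap} over $(t,T)$ completes the proof.
\end{proof}

\section{\texorpdfstring{$S^p$}{Sp} Estimates, H\"older Continuity, and Pointwise Decay}\label{sec:Sp}

\subsection{A Local Estimate}
If $\nabla_va$ is bounded and $\nabla_vu\in L^2$, we read $a:D_v^2u$ as $\dv_v(a\nabla_vu)-\dv_va\cdot\nabla_vu$. Write $Q_r=(t_0-r,t_0]\times B_r(x_0,v_0)$, where the ball is Euclidean in $\R^6$. The point of the next lemma is that $\delta_0$ does not depend on $\Lambda$.

\begin{lemma}\label{local}
There are absolute constants $\delta_0,n_0>0$ with the following property. Let $\Lambda\ge2+|v_0|$. Let $a_0$ be a constant symmetric matrix with $\Lambda^{-1}I\le a_0\le\Lambda I$. On $Q=Q_{2/\Lambda}$, let $a$ be measurable and symmetric, with $\nabla_va$ bounded and
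\[
(1-\delta_0)a_0\le a\le(1+\delta_0)a_0 .
\]
Suppose that $u,\nabla_vu\in L^2(Q)$, and that $Yu-a:D_v^2u$ is a function bounded in modulus by $\Lambda(|u|+|\nabla_vu|)+|S|$. Then, with the norms on the left taken over $Q_{1/\Lambda}$,
\[
\|u\|_{L^\infty_tC^{0,1/3}_{x,v}}+\|\nabla_vu\|_{L^\infty}+\|D_v^2u\|_{L^{16}}\le\Lambda^{n_0}\big(\|u\|_{L^2(Q)}+\|\nabla_vu\|_{L^2(Q)}+\|S\|_{L^{16}(Q)}\big).
\]
\end{lemma}

\begin{proof}
Translate so that $t_0=1$, and work on $(0,1)\times\R^6$. Put $1/q_j=1/2-j/16$ for $0\le j\le8$, so that $q_0=2$, $q_7=16$ and $q_8=\infty$.

\step{1}{Constant coefficients}
The Fourier transform shows that the solution of $(Y-\Delta_v)u=0$ with datum $h$ is
\[
P_th=\gamma_t*_{x,v}\big[h(x-tv,v)\big],\qquad\gamma_t(x,v)=t^{-6}\gamma(t^{-3/2}x,t^{-1/2}v),
\]
where $\gamma$ is the Gaussian with $\hat\gamma(y,\nu)=\exp(-\int_0^1|\nu+sy|^2\dd s)$. For $t\le1$ and $j\le7$, Young's inequality gives
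\[
\|P_th\|_{L^{q_{j+1}}}+\|\nabla_vP_th\|_{L^{q_{j+1}}}\ls t^{-7/8}\|h\|_{L^{q_j}},\qquad\|P_th\|_{C^{0,1/3}}\ls t^{-7/8}\|h\|_{L^{16}} .
\]
Now $\mathcal Gh(t)=\int_0^tP_{t-s}h(s)\,\dd s$ and $t^{-7/8}\in L^{16/15}(0,1)$. So Young's inequality in time gives
\begin{equation}\label{gain}
\|\mathcal Gh\|_{L^{q_{j+1}}}+\|\nabla_v\mathcal Gh\|_{L^{q_{j+1}}}\ls\|h\|_{L^{q_j}},\qquad\|\mathcal Gh\|_{L^\infty_tC^{0,1/3}}\ls\|h\|_{L^{16}} .
\end{equation}
Likewise $\mathcal G$ and $\nabla_v\mathcal G$ are bounded on $L^2$.

\step{2}{Perturbation}
The substitution $(x,v)=(a_0^{1/2}x',a_0^{1/2}v')$ preserves $Y$ and turns $a_0:D_v^2$ into $\Delta_{v'}$. So the solution operator $\mathcal G_0$ of $Y-a_0:D_v^2$ satisfies \eqref{gain} and (F3), with constants bounded by a power of $\Lambda$. More precisely, (F3) becomes
\[
\|a_0^{1/2}(D_v^2\mathcal G_0h)a_0^{1/2}\|_{L^q}\le C_q\|h\|_{L^q}
\]
with the \emph{same} constant, because the Jacobians on the two sides cancel.

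Let $\tilde a=a_0+\chi(a-a_0)$, where $0\le\chi\le1$ is a smooth cutoff supported in $Q$. For an absolute $\delta_0$, the operator $\mathcal Th=(\tilde a-a_0):D_v^2\mathcal G_0h$ has norm at most $\frac12$ on each of $L^{q_0},\dots,L^{q_7}$. Thus, for $h\in L^2\cap L^{q_j}$, the function $U=\mathcal G_0\sum_{i\ge0}\mathcal T^ih$ solves
\begin{equation}\label{whole}
YU-\tilde a:D_v^2U=h,\qquad U(0)=0,
\end{equation}
and obeys the bounds for $\mathcal G_0h$ up to a factor $2$.

It is the only solution with $U,\nabla_vU\in L^2$. Indeed, if $h=0$, the mollification in the proof of Lemma \ref{chain}, with a cutoff to $|x|\ls R^2$ and $|v|\ls R$, gives
\[
\frac12\ddt\|U\|_{L^2}^2=-\iint\tilde a\nabla_vU\cdot\nabla_vU-\iint U\dv_v\tilde a\cdot\nabla_vU\le C(\tilde a)\|U\|_{L^2}^2 .
\]

\step{3}{Iteration}
Let $Q^j=Q_{(2-j/8)/\Lambda}$. Choose cutoffs $\chi_j$ at scale $1/\Lambda$ that equal $1$ on $Q^{j+1}$ and vanish near the bottom and the side of $Q^j$. Take $\chi=1$ on the support of $\chi_0$. Then $\chi_ju$ solves \eqref{whole} with
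\[
|h|\ls\big(\Lambda^3(|u|+|\nabla_vu|)+|S|\big)\mathbf 1_{Q^j}.
\]
By Step 2, a bound for $u,\nabla_vu$ in $L^{q_j}(Q^j)$ yields one in $L^{q_{j+1}}(Q^{j+1})$, at the cost of a power of $\Lambda$. Apply this for $j=0,\dots,7$. The last application also gives the H\"older and Hessian bounds.
\end{proof}

\subsection{The Estimate up to the Boundary}

\begin{proposition}\label{Sp}
There is an absolute constant $\ell$ with the following property. Let $|g|\le\delta$ and $0<s\le1$, and let $u$ solve the equation in \eqref{Lin} on the time interval $(t-2s,t]$. Then, for every $\vt\in\R$,
\[
[u]_{\vt,(t-s,t]}\lw s^{-\ell}\bigg\{\Big(\int_{t-2s}^t\|u\|_{\sigma,\vt+\ell}^2\Big)^{1/2}+\Big(\int_{t-2s}^t\|S\|_{16,\vt+\ell}^{16}\Big)^{1/16}\bigg\}.
\]
When the right side is finite, $u(t)$ is specular pointwise.
\end{proposition}

\begin{proof}
Let $N$ be the expression in braces. Fix $(t_0,x_0,v_0)\in(t-s,t]\times\overline\Omega\times\R^3$, and let $\Lambda=C_0\langle v_0\rangle^4/s$ with $C_0$ large. Then $Q=Q_{2/\Lambda}$ lies in $(t-2s,t]\times\Omega'\times\R^3$. By Lemma \ref{refl} and \eqref{nondiv},
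\[
|Y\bar u-a:D_v^2\bar u|\le C\jv^2(|\bar u|+|\nabla_v\bar u|)+|\bar S|,\qquad a=M^{-1}\,\overline{\sigma_G}\,M^{-T}.
\]
By \eqref{c1}, $\nabla_va$ is bounded and $a$ lies between $(1\pm C\delta)M^{-1}\sigma(Mv)M^{-T}$.

At each point of $Q$, the matrix $M$ is within $O(1/\Lambda)$ of an orthogonal matrix, namely $I$ or a reflection. The function $\sigma$ is bounded and Lipschitz, and $\mathsf O^{-1}\sigma(\mathsf Ov)\mathsf O^{-T}=\sigma(v)$ for orthogonal $\mathsf O$. Hence, on $Q$,
\[
M^{-1}\sigma(Mv)M^{-T}=\sigma(v_0)+O(\langle v_0\rangle/\Lambda)=\sigma(v_0)+O\big(C_0^{-1}\langle v_0\rangle^{-3}\big).
\]
Since $\sigma(v_0)\gtrsim\langle v_0\rangle^{-3}I$, Lemma \ref{local} applies with $a_0=\sigma(v_0)$ when $\delta$ and $1/C_0$ are small. By (F1), it bounds the three norms of $\bar u$ on $Q_{1/\Lambda}$ by $C_\vt\Lambda^{n_0}\langle v_0\rangle^{3/2-\vt-\ell}N$.

For points more than $1/\Lambda$ apart, the H\"older quotient is controlled by the supremum, with a factor $\Lambda^{1/3}$. For the Hessian we sum over a covering, which needs $O(\Lambda^7)$ cylinders for each unit cube of velocities. The choice $\ell=4n_0+33$ makes the sum converge and proves the estimate. Finally, $\bar u(t)$ is continuous across $\partial\Omega$, which says that $u(t)$ is specular.
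\end{proof}

If $u(0)=0$, we may extend $u$, $g$ and $S$ by zero to negative times. The proposition then holds with $s=1$ for all $t\ge0$.

\begin{corollary}[From $L^2$ to $L^\infty$]\label{upgrade}
Let $|g|\le\delta$, and let $u$ be a bounded solution of $Yu=A_gu+B[u,\sm]+S$ on $[0,T]$ with $u(0)=0$. Suppose that
\[
\|u(t)\|_*^2+\int_t^T\|u\|_{\sigma,\vt+\ell}^2\,\dd s\le N^2(1+t)^{-2k}\qquad(0\le t\le T).
\]
Then $\|u\|_{\XX(\vt,k)}\lw N+\|S\|_{\ZZ(\vt+\ell,k)}$, uniformly in $T$.
\end{corollary}

\begin{proof}
By \eqref{c2}, $\|B[u,\sm]\|_{16,\vt+\ell}\lw\|\mu^{1/8}u\|_{16}\le\|u\|_*^{1/8}\|\mu^{1/8}u\|_\infty^{7/8}$. Assume that the norm of $S$ is finite. Proposition \ref{Sp} shows first that $\|u\|_{\XX(\vt,k)}$ is finite, and then that
\[
\|u\|_{\XX(\vt,k)}\lw N+\|S\|_{\ZZ(\vt+\ell,k)}+N^{1/8}\|u\|_{\XX(\vt,k)}^{7/8}.
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{Completion of the Bootstrap}
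From now on $\xi(t)=\max(1-t,0)$. By \eqref{c3} and \eqref{small},
\begin{equation}\label{lift}
|(Y-A_g)(\xi f_0)|\ls\e_0\jv^{1-\vt_0}\mathbf 1_{t\le1}\qquad\text{whenever }|g|\le\delta .
\end{equation}

\begin{proof}[Proof of Proposition \ref{boot}]
By Lemma \ref{moments}, $f$ is admissible and satisfies \eqref{cons}. By \eqref{max} and \eqref{c2}, $\sup_{t\le T}\|f(t)\|_{\infty,\vt_0}$ is finite. So Theorem \ref{decay} applies with $\tilde f=0$ whenever $\vt+k<\vt_0-\frac32$. Together with \eqref{c4}, it gives \eqref{T1}.

Let $\vt+k\le\vt_0-\ell-2$. Since $f_0$ is specular, $u=f-\xi f_0$ solves the problem in Corollary \ref{upgrade}, with $g=f$ and $S=\xi B[f_0,\sm]-(Y-A_f)(\xi f_0)$. Theorem \ref{decay} with weight $\vt+\ell$ allows $N\lw\e_0$. By \eqref{lift} and \eqref{c2}, $\|S\|_{\ZZ(\vt+\ell,k)}\lw\e_0$. This proves \eqref{improved}.
\end{proof}

\section{Proof of the Main Theorem: Global Well-posedness}\label{sec:main}

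\subsection{Existence and Uniqueness}
For $g$ admissible on $[0,T]$, let $\mathcal Sg$ be the solution of
\[
Yu=A_gu+B[g,\sm],\qquad u(0)=f_0,
\]
given by Proposition \ref{linear}. By Lemma \ref{moments}, the solutions of \eqref{NL} bounded by $\delta$ are exactly the fixed points of $\mathcal S$.

\step{1}{A Lipschitz bound and uniqueness}
By \eqref{max} and \eqref{crude}, $\sup_t\|\mathcal Sg\|_{\infty,\vt_0}$ and $\int_0^T\|\mathcal Sg\|_{\sigma,\vt_0-2}^2\,\dd t$ are at most $C_T$, uniformly in $g$. Proposition \ref{Sp} for $\mathcal Sg-\xi f_0$, with \eqref{lift}, then gives $\|\mathcal Sg\|_{\XX(5,0)}\le C_T$. For two admissible functions $g,g'$, the difference $u=\mathcal Sg-\mathcal Sg'$ solves
\[
Yu=A_gu+B[g-g',\sm+\mathcal Sg'],\qquad u(0)=0 .
\]
So \eqref{crude} and \eqref{c5} with $\vt=0$, and Gr\"onwall's lemma, give
\begin{equation}\label{lip}
\|(\mathcal Sg-\mathcal Sg')(t)\|_*^2\le C_T\int_0^t\|g-g'\|_*^2\,\dd s\qquad(t\le T).
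\end{equation}
In particular, $\mathcal S$ has at most one fixed point.

\step{2}{Continuation}
Let $f$ solve \eqref{NL} on $[0,T]$ with $|f|\le\delta/4$; we allow $T=0$. Put $N=\|f(T)\|_\infty$. Let $\mathcal K$ be the set of admissible $g$ on $[0,T+\tau_0]$ that equal $f$ on $[0,T]$ and satisfy $|g|\le4N$ afterwards. It contains $f(\min(t,T))$, and it is complete for the norm $(\int\|g\|_*^2\,\dd t)^{1/2}$.

If $g\in\mathcal K$, then $\mathcal Sg=f$ on $[0,T]$ by linear uniqueness. On $[T,T+\tau_0]$, \eqref{max} and \eqref{c2} give
\[
|\mathcal Sg|\le2e^{\lambda\tau_0}(1+C\tau_0)N\le4N
\]
for some $\tau_0\in(0,1]$ depending only on $\Omega$. By \eqref{phit}, $\mathcal Sg$ is admissible. Thus $\mathcal S$ maps $\mathcal K$ to itself, and by \eqref{lip} one of its powers is a contraction. The fixed point extends $f$ to $[0,T+\tau_0]$, with $|f|\le4N$ on the new interval.

\step{3}{Bootstrapping}
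By Proposition \ref{boot}, \eqref{hyp} implies $\|f(t)\|_\infty\le C_1\e_0(1+t)^{-2}$, where $C_1\ge1$ does not depend on $T$. Assume $16C_1\e_0\le\delta$. If this improved bound holds on $[0,T]$, as it does for $T=0$, then the extension from Step 2 satisfies \eqref{hyp} on $[0,T+\tau_0]$. It therefore satisfies the improved bound there too. By induction $f$ is global, and \eqref{T1} and \eqref{improved} hold for all time.

The estimates \eqref{T2} and \eqref{T3} follow from \eqref{improved}, \eqref{c2} and Schauder's estimate for $\phi_f$. Since $D_v^2f\in L^{16}_{\rm loc}$, the equation holds almost everywhere, and $f(t)$ is specular by Proposition \ref{Sp}. Since $A\sm=0$, the function $\sm+f$ solves $Yu=A_fu$ with nonnegative datum. Hence $F\ge0$ by Proposition \ref{linear}.

\subsection{The Time Derivative}\label{sec:dt}
Throughout this subsection, $\vt+k\le\vt_0-\vt_*$ and $0<\tau\le1$. Put $g=f(\cdot+\tau)$ and $u^\tau=(g-f)/\tau$. By \eqref{diff},
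\begin{equation}\label{quot}
Yu^\tau=A_gu^\tau+B[u^\tau,\sm]+B[u^\tau,f].
\end{equation}

\step{1}{The initial value}
The function $y=f-f_0$ solves
\begin{equation}\label{y}
Yy=A_fy+B[y,\sm+f_0]+f_1,\qquad y(0)=0 .
\end{equation}
By \eqref{c2} and \eqref{c3}, the last two terms are $\lw\e_0\jv^{1-\vt_0}$. So \eqref{max} gives $\|y(\tau)\|_{\infty,\vt_0-1}\lw\e_0\tau$. Also, \eqref{crude} and \eqref{c5} give $\ddt\|my\|_2^2\lw\|my\|_2^2+\|f_1\|_{2,\vt}\|my\|_2$. Since $u^\tau(0)=y(\tau)/\tau$, we obtain
\begin{equation}\label{init}
\|u^\tau(0)\|_{\infty,\vt_0-1}\lw\e_0,\qquad\|u^\tau(0)\|_{2,\vt}\lw\|f_1\|_{2,\vt}\lw\e_0 .
\end{equation}
Testing \eqref{y} against $C_c^\infty(\Omega\times\R^3)$ and using $|y(t)|\lw t$, we also see that $u^\tau(0)\to f_1$ weakly as $\tau\to0$.

\step{2}{Energy}
By \eqref{improved}, $\|f\|_{\XX(\vt+k+\ell+5,1)}\lw\e_0$. So Theorem \ref{decay} applies to the pair $(g,f)$, and
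\begin{equation}\label{dten}
\|u^\tau(t)\|_{2,\vt'}^2+\int_t^\infty\|u^\tau\|_{\sigma,\vt'}^2\,\dd s\lw(1+t)^{-2k}\|u^\tau(0)\|_{2,\vt'+k}^2\qquad\text{for }\vt'\in\{\vt,\vt+\ell\}.
\end{equation}

\step{3}{Pointwise bounds}
Let $U$ solve $YU=A_gU$ on $[0,1]$ with $U(0)=u^\tau(0)$. By \eqref{init}, \eqref{max} and \eqref{crude},
\[
\sup_{t\le1}\|U(t)\|_{\infty,\vt_0-1}^2+\int_0^1\|U\|_{\sigma,\vt_0-3}^2\,\dd t\lw\e_0^2 .
\]
The function $u^\tau-\xi U$ solves the problem in Corollary \ref{upgrade} with $S=B[u^\tau,f]+\xi B[U,\sm]-\xi'U$. By \eqref{c3},
\[
\|B[u^\tau,f]\|_{\ZZ(\vt+\ell,k)}\ls\|f\|_{\XX(\vt+\ell+2,k)}\sup|u^\tau| .
\]
Together with \eqref{improved}, \eqref{init} and \eqref{dten}, the corollary gives
\[
\|u^\tau-\xi U\|_{\XX(\vt,k)}\lw\e_0+\e_0\sup|u^\tau| .
\]
The supremum is finite, being at most $2\delta/\tau$. The case $\vt=k=0$ therefore gives $\sup|u^\tau|\lw\e_0$ when $\e_0$ is small. So the right side is $\lw\e_0$ for all permitted $\vt$ and $k$, and $u^\tau$ satisfies \eqref{T2} uniformly in $\tau$. For $t\le1$, Proposition \ref{Sp} with $s=t/2$ gives $[U]_{0,(t/2,t]}\lw\e_0t^{-\ell}$. Thus $u^\tau$ satisfies \eqref{T3} with right side $\e_0(1+t^{-\ell})$.

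\step{4}{The limit}
We now know that $f$ is Lipschitz in $t$. As $\tau\to0$, we have $g\to f$ uniformly, $u^\tau\to\partial_tf$ weakly-$*$ in $L^\infty$, and $\nabla_vu^\tau\to\nabla_v\partial_tf$ weakly in $L^2_{\rm loc}$. Hence $\partial_tf$ solves \eqref{quot} with $g=f$ and datum $f_1$. By Lemma \ref{chain} it is continuous in $t$ with values in $L^2_{\rm loc}$, so the bounds of Steps 1--3 pass to it at every time. As $\partial_t\E_f=\E_{\partial_tf}$, the bounds for the field follow.

Finally, suppose that $f_1$ is specular and satisfies \eqref{small} with weight $\vt_0-1$. Then \eqref{lift} holds for $f_1$ with that weight. Apply Corollary \ref{upgrade} to $\partial_tf-\xi f_1$, with
\[
S=B[\partial_tf,f]+\xi B[f_1,\sm]-(Y-A_f)(\xi f_1).
\]
It gives $\|\partial_tf\|_{\XX(0,0)}\lw\e_0$, and so \eqref{T3} holds for $\partial_tf$ up to $t=0$. This completes the proof of Theorem \ref{main}. \qed

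\end{document}
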